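\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of quadratic bounds for the minimum degree of minimal multicolor Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attwa, Mattheus, Szab\'o and Verstraete used a pencil of Hermitian unitals to bound the smallest minimum degree of a minimal $r$-color Ramsey graph for a large clique. We give a short proof of a stronger bound, in which a color is a set of slopes in the affine plane and the analysis consists of two union bounds. A variant of the construction reproves their bound for cliques of fixed order $k$, with a constant that is polynomial in $k$. Together the two results give the bound $k^2r^2$, up to a polylogarithmic factor, for all $k$ and $r$, as conjectured by Bamberg, Bishnoi and Lesgourgues.
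\end{abstract}

\section{Introduction}

Write $G\to(H)_r$ if the edges of $G$ cannot be colored with $r$ colors without creating a monochromatic $H$. If $G$ has this property and none of its proper subgraphs does, then $G$ is \emph{$r$-Ramsey-minimal for $H$}. Our subject is the parameter
\[
s_r(H):=\min\{\delta(G) : G \text{ is $r$-Ramsey-minimal for } H\}.
\]
Its study goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}, who proved that $s_2(K_k)=(k-1)^2$.

For fixed $k\geq3$, Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} showed that $s_r(K_k)$ is within a polylogarithmic factor of $r^2$, and Guo and Warnke~\cite{GW} found the order of magnitude for the triangle. In the opposite regime $r<k^2$, H\`an, R\"odl and Szab\'o~\cite{HRS} obtained the bound $O(r^3k^2\log^3r\log^2k)$. The bounds $O(r^3k^3\log^3k)$ from \cite{FGLPS,BL} and $O(r^{5/2}k^5)$ from \cite{BBL} hold without restrictions. In the last of these papers, Bamberg, Bishnoi and Lesgourgues conjectured that $s_r(K_k)$ is always at most $k^2r^2$ times a fixed polynomial in $\log k$ and $\log r$.

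Attwa, Mattheus, Szab\'o and Verstraete~\cite{AMSV} came close to this. Their main theorem states that
\begin{equation}\label{eq:AMSV1}
s_r(K_k)\leq 2^{400}k^2r^{2+\frac{30}{k}}\log^{20}r\log^{20}k
\end{equation}
whenever $k$ and $r$ are sufficiently large and $k\leq r\log^2r$. Using the work of Mubayi and Verstraete~\cite{MV} on the Erd\H{o}s--Rogers function, they also showed that
\begin{equation}\label{eq:AMSV2}
s_r(K_k)\leq C_k(r\log r)^2 \qquad\text{for all } k\geq3,\ r\geq2.
\end{equation}
Very recently Dunn and Liebenau~\cite{DL} settled the case of fixed $k$. By packing the graphs of Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV}, they proved that $s_r(K_k)\leq2^{88}k^6r^2\log r$ once $r$ is large in terms of $k$, and they showed that $r^2\log r$ is the right order.

\subsection{Our results}

The main purpose of this note is to give a simple proof of \eqref{eq:AMSV1}. The argument yields a better bound and needs no relation between $k$ and $r$. All logarithms are natural.

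\begin{theorem}\label{thm:large}
For all $k\geq400$ and $r\geq2$,
\[
s_r(K_{k+1})\leq 400\,k^2r^{2+\frac8k}\log^3(kr).
\]
\end{theorem}

Replacing $k$ by $k-1$ gives $s_r(K_k)\leq400k^2r^{2+9/k}\log^3r\log^3k$ for all $k>400$ and $r\geq8$, which implies \eqref{eq:AMSV1}. The same setting leads to a direct proof of \eqref{eq:AMSV2}.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ such that for all $k,r\geq2$,
\[
s_r(K_{k+1})\leq Ck^{50}(r\log r)^2.
\]
\end{theorem}

For fixed $k$ this is weaker than the result of~\cite{DL} by a factor of order $\log r$. It is, however, uniform in $k$, so it covers the range in which the factor $r^{8/k}$ of Theorem~\ref{thm:large} is large. The conjecture from~\cite{BBL} follows.

\begin{corollary}\label{cor:BBL}
There is an absolute constant $C$ such that $s_r(K_{k+1})\leq Ck^2r^2\log^{50}(kr)$ for all $k,r\geq2$.
\end{corollary}

\begin{proof}
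If $k\geq\max\{400,\log r\}$, then $r^{8/k}\leq e^8$ and we apply Theorem~\ref{thm:large}. Otherwise $k\leq400\log(kr)$ and we apply Theorem~\ref{thm:small}.
\end{proof}

\section{On the proof}

We start from the standard reduction of Fox et al., on which \cite{AMSV,BBL,DL} also rely.

\begin{lemma}[{\cite[Theorem 1.5 and Lemma 4.1]{FGLPS}}]\label{lem:reduction}
Let $k,r\geq2$, and let $G_1,\dots,G_r$ be pairwise edge-disjoint $K_{k+1}$-free graphs on the same $n$ vertices. If every set of at least $n/r$ vertices contains a $K_k$ in each $G_i$, then $s_r(K_{k+1})\leq n$.
\end{lemma}

The usual way to build such graphs, which goes back to Dudek and R\"odl~\cite{DR}, is to place a random complete $k$-partite graph on each line of a geometry. It is then easy to find a $K_k$ in every large set. The difficulty is to exclude copies of $K_{k+1}$ that use several lines. In \cite{FGLPS,BBL} this is achieved by using triangle-free geometries, while \cite{DRR,HRS} work with random lines of a plane. In~\cite{AMSV} the colors come from a random refinement of a pencil of Hermitian unitals. The unitals force every remaining candidate for a $K_{k+1}$ to be a \emph{fan}, which in our language means $k$ collinear points and one point off their line. The fans are then destroyed by letting each point take part in only a small proportion $\alpha$ of its lines.

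We keep this last step and observe that it makes the unitals unnecessary. Give each color $d$ slopes of the affine plane. Once two points of a clique are fixed, any point off their line has at most $d^2$ possible positions. On the other hand, a point off the longest line of a $(k+1)$-clique has to take part in at least $\sqrt k$ lines, which happens with probability at most $\alpha^{\sqrt k}$. Since $d^2\alpha^{\sqrt k}$ is tiny, a single first moment calculation disposes of fans and all other cliques together.

Several ingredients are borrowed. The random partition with an idle class is the one used in~\cite{AMSV}, where parallel classes also appear as colors, in the proof of a bound on semisaturation numbers. Claim~\ref{cl:Kk} is the familiar calculation from \cite{DR,FGLPS}; see also \cite[Section 3]{BBL}. Sorting cliques by their position relative to a line is common in this area \cite{DRR,BD}. The proof of Theorem~\ref{thm:small} follows the plan of Mubayi and Verstraete~\cite{MV}, including their count of fans and their random edge sampling. We replace their unital by a generic set of slopes. We also replace the local lemma and Janson's inequality by Krivelevich's deletion method~\cite{Kri} and by Bollob\'as's device~\cite{Bol} of counting disjoint cliques.

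Section~\ref{sec:slopes} sets up the colors and Section~\ref{sec:large} proves Theorem~\ref{thm:large}. These two sections contain the entire proof of \eqref{eq:AMSV1}. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Coloring: Parallel Classes}\label{sec:slopes}

Let $q$ be a prime and let $D\subseteq\Fq$ be a set of $d$ slopes. A \emph{$D$-line} is a line of the plane $\Fq^2$ whose slope is in $D$. There are $qd$ such lines, and each point is on $d$ of them. Let $\Gamma_D$ be the graph on $\Fq^2$ in which two points are adjacent when they span a $D$-line. As two distinct lines meet at most once, $\Gamma_D$ has the following properties.
\begin{itemize}
\item[(P1)] A point has at most $d$ neighbors on any line that does not contain it.
\item[(P2)] Two points have at most $d^2$ common neighbors off the line they span.
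\end{itemize}

\begin{definition}
Given $k$ and $r$, a spanning subgraph of $\Gamma_D$ is \emph{good} if it is $K_{k+1}$-free and has a $K_k$ in every set of at least $q^2/r$ points.
\end{definition}

Disjoint sets of slopes give edge-disjoint graphs, so Lemma~\ref{lem:reduction} takes the following form.

\begin{observation}\label{obs:good}
If $D_1,\dots,D_r\subseteq\Fq$ are pairwise disjoint and each $\Gamma_{D_i}$ has a good subgraph, then $s_r(K_{k+1})\leq q^2$.
\end{observation}

\section{Proof of the Main Theorem}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Set
\[
L:=\log(kr),\qquad \alpha:=\frac{(kr)^{-4/k}}{3\sqrt L},\qquad d:=\Bigl\lceil\frac{2kL}{\alpha}\Bigr\rceil\leq\frac{3kL}{\alpha},
\]
and use Bertrand's postulate to pick a prime $q$ with $rd\leq q\leq2rd$. Since $k\geq400$ and $kr\geq800$, we have
\begin{equation}\label{eq:q}
q\leq18(kr)^{1+4/k}L^{3/2}\leq(kr)^2.
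\end{equation}
The first inequality and $k^{8/k}<1.2$ give $q^2\leq400k^2r^{2+8/k}L^3$. The field $\Fq$ contains $r$ disjoint sets of size $d$. By Observation~\ref{obs:good}, it is therefore enough to find a good subgraph of $\Gamma_D$ for an arbitrary set $D$ of $d$ slopes.

Independently for each $D$-line $\ell$ and each point $x\in\ell$, give the pair $(x,\ell)$ a random label. The label is $0$ with probability $1-\alpha$, and it takes each of the values $1,\dots,k$ with probability $\alpha/k$. Let $G$ consist of those edges $xy$ of $\Gamma_D$ whose ends have distinct nonzero labels on the line $xy$. The two claims below show that $G$ is good with positive probability.

\begin{claim}\label{cl:Kk}
With probability greater than $1/2$, every set of $a:=\lceil q^2/r\rceil$ points contains a $K_k$ of $G$.
\end{claim}

\begin{claim}\label{cl:Kk+1}
With probability greater than $1/2$, the graph $G$ is $K_{k+1}$-free.
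\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:Kk}]
Fix a set $A$ of $a$ points. If $G[A]$ is $K_k$-free, then on every $D$-line $\ell$ one of the labels $1,\dots,k$ is missing from $A\cap\ell$. These events are independent for different lines, so
\[
\PP\bigl(K_k\not\subseteq G[A]\bigr)\leq\prod_{\ell}ke^{-\alpha|A\cap\ell|/k}=k^{qd}e^{-\alpha da/k}\leq\bigl(ke^{-2L}\bigr)^a,
\]
where we used $qd\leq q^2/r\leq a$. There are $\binom{q^2}{a}\leq(er)^a$ choices of $A$. Hence the probability that one of them fails is at most $(ekr\cdot e^{-2L})^a=(e/(kr))^a<1/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:Kk+1}]
On each line $G$ is $k$-partite, so we need only consider the $(k+1)$-cliques $K$ of $\Gamma_D$ that are not collinear. Given such a $K$, choose a line $\ell$ containing as many of its points as possible, say $m$, so that $2\leq m\leq k$. Choose also a point $z\in K\setminus\ell$, and call the other $k-m$ points of $K\setminus\ell$ \emph{stray}.

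We first count the cliques with a given value of $m$. There are at most $q^4$ choices for the $D$-line $\ell$ and the point $z$. By (P1) there are then at most $\binom dm$ choices for $K\cap\ell$. By (P2), applied to two points of $K\cap\ell$, there are at most $d^2$ choices for each stray point.

Next we count the labels that must be nonzero if $K$ is to be a clique of $G$. Each $x\in K\cap\ell$ accounts for three, namely those of $(x,\ell)$, $(x,xz)$ and $(z,xz)$. A stray point $y$ needs a nonzero label on every line that joins it to another point of $K$. There are at least $m$ such lines, because $y\notin\ell$. There are also at least $k/m$, because they cover $K$ and none contains more than $m$ of its points. So there are at least $\sqrt k$. All these labels belong to different point--line pairs, and therefore
\begin{equation}\label{eq:first}
\PP(K_{k+1}\subseteq G)\leq q^4\sum_{m=2}^k\binom dm\alpha^{3m}\bigl(d^2\alpha^{\sqrt k}\bigr)^{k-m}.
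\end{equation}
Put $\beta:=\frac13(kr)^{-8/k}$. Then $d\alpha^3\leq3kL\alpha^2=k\beta$. As $\alpha\leq1/e$ and $k\geq400$, it follows that
\[
d^2\alpha^{\sqrt k}\leq(k\beta)^2e^{6-\sqrt k}\leq\beta.
\]
Using \eqref{eq:q}, we conclude that the right-hand side of \eqref{eq:first} is at most
\[
q^4\sum_{m=2}^k\frac{(k\beta)^m}{m!}\,\beta^{k-m}\leq q^4(e\beta)^k=\frac{q^4}{(kr)^8}\Bigl(\frac e3\Bigr)^k<\frac12.\qedhere
\]
\end{proof}

Both claims hold, so $\Gamma_D$ has a good subgraph.
\end{proof}

\section{Small Cliques}\label{sec:small}

When $k$ is small we cannot afford the factor $q^4$ in \eqref{eq:first}, so we let some copies of $K_{k+1}$ appear and delete them afterwards. To keep their number low, we choose the slopes generically.

\subsection{Slopes without quadrangles}

A \emph{quadrangle} is a set of four points, no three of them collinear. We call $D$ \emph{generic} if no quadrangle is a clique of $\Gamma_D$. This is the point--line dual of the absence of O'Nan configurations that is used in \cite{MV,AMSV}.

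\begin{lemma}\label{lem:generic}
Let $d,r\geq1$ and let $q\geq\max\{2rd,8d^6\}$ be a prime. Then $\Fq$ contains $r$ pairwise disjoint generic sets of size $d$.
\end{lemma}

\begin{proof}
Consider a quadrangle with no vertical side. Let $x_1,\dots,x_4$ be the first coordinates of its points and let $s_{ij}=s_{ji}$ be the slopes of its six sides. For distinct $i,j\in\{2,3,4\}$ we have $(s_{1i}-s_{ij})(x_i-x_1)=(s_{1j}-s_{ij})(x_j-x_1)$. Multiplying these equations for $(i,j)=(2,3),(3,4),(4,2)$ shows that
\[
F:=(s_{12}-s_{23})(s_{13}-s_{34})(s_{14}-s_{24})-(s_{13}-s_{23})(s_{14}-s_{34})(s_{12}-s_{24})
\]
vanishes. Only opposite sides can have equal slopes. If we identify the variables of all three pairs of opposite sides, then $F$ becomes $2(s_{12}-s_{13})(s_{13}-s_{14})(s_{12}-s_{14})$, which is a nonzero polynomial since $q$ is odd. Hence $F$ also remains nonzero when only some of these pairs are identified.

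We choose the $r$ sets one after another. At each step the set $U$ of unused slopes has size at least $q/2\geq4d^6$. Pick $t_1,\dots,t_d\in U$ independently and uniformly. There are at most $d^6$ ways to assign these variables to the six sides so that adjacent sides get different variables. For each assignment $F$ is a nonzero cubic, so by the Schwartz--Zippel lemma~\cite{Sch} it vanishes with probability at most $3/|U|$. Thus the probability that the $t_i$ are not distinct, or do not form a generic set, is at most $\bigl(\binom d2+3d^6\bigr)/|U|<1$.
\end{proof}

A \emph{fan} is a $(k+1)$-clique of $\Gamma_D$ that consists of $k$ points on a line, the \emph{base}, and one point off that line, the \emph{apex}.

\begin{lemma}\label{lem:fans}
Let $k\geq2$ and let $D$ be a generic set of $d$ slopes. Then every non-collinear $(k+1)$-clique of $\Gamma_D$ is a fan, and every edge of $\Gamma_D$ is in at most $3d^k$ fans.
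\end{lemma}

\begin{proof}
Let $\ell$ be a line containing as many points of the clique as possible, and suppose that it misses two of them, $y$ and $z$. Then some two points of the clique on $\ell$ avoid the line $yz$. This is clear if $\ell$ contains at least three points of the clique, and otherwise no three points of the clique are collinear. Together with $y$ and $z$ these two points form a quadrangle, a contradiction.

If an edge lies in the base of a fan, there are at most $d^2$ choices for the apex by (P2), and then at most $d^{k-2}$ for the rest of the base by (P1). Otherwise one of its two ends is the apex. There are then at most $d$ choices for the line of the base and at most $d^{k-1}$ for the rest of the base.
\end{proof}

\subsection{Deleting the fans}

We need one concentration inequality.

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $X$ be a function of $M$ independent random variables which changes by at most $1$ when any one of them is changed. Then $\PP(X\leq\EE X-t)\leq\exp(-2t^2/M)$ for all $t>0$.
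\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Set
\[
d:=\lceil2^{10}k^4\log(6r)\rceil,\qquad w:=\max\bigl\{8k^4d,\lceil2d^6/r\rceil\bigr\},\qquad b:=kw,
\]
and pick a prime $q$ with $2rb\leq q\leq4rb$. Then $w=O(k^{24}\log r)$, so $q^2=O(k^{50}r^2\log^2r)$. Moreover $q\geq\max\{2rd,8d^6\}$. By Lemma~\ref{lem:generic} and Observation~\ref{obs:good}, it is enough to find a good subgraph of $\Gamma_D$ for a generic set $D$ of size $d$.

Define $\rho$ by $w^{k-1}\rho^{\binom k2}=1/(4k)$, so that $\rho\leq w^{-2/k}$. Give each point of each $D$-line a uniformly random label from $\{1,\dots,k\}$ for that line, and \emph{mark} each edge of $\Gamma_D$ with probability $\rho$, all independently. Let $H$ consist of the marked edges $xy$ whose ends have different labels on the line $xy$. Among the fans all of whose edges are marked, choose a maximal edge-disjoint family $\cF$. Let $G$ be obtained from $H$ by deleting all edges of the fans in $\cF$. The labels exclude collinear copies of $K_{k+1}$ from $G$, and the maximality of $\cF$ excludes fans. By Lemma~\ref{lem:fans}, $G$ is $K_{k+1}$-free.

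Fix a set $A$ of $2qb\leq q^2/r$ points. For each slope in $D$, split the part of $A$ on each line of that slope into sets of size $b$ and a remainder of fewer than $b$ points. Fewer than $qb$ points are left over, so we obtain at least $q$ sets, and we keep exactly $q$. This gives $qd$ collinear sets, called \emph{groups}, any two of which share at most one point. Put $M:=qdb$. Let $X$ be the sum, over all groups $S$, of the maximum number of vertex-disjoint copies of $K_k$ in $H[S]$. Let $Y$ be the number of fans in $\cF$ that have an edge inside a group.

\begin{claim}\label{cl:X}
$\PP\bigl(X<M/(32k^2)\bigr)\leq\exp\bigl(-M/(512k^4)\bigr)$.
\end{claim}

\begin{claim}\label{cl:Y}
$\PP\bigl(Y\geq M/(32k^4)\bigr)\leq\exp\bigl(-M/(32k^4)\bigr)$.
\end{claim}

If neither event occurs, then at most $k^2Y<X$ edges inside groups are deleted. The cliques counted by $X$ are edge-disjoint, so one of them survives in $G[A]$. Since $M/(512k^4)\geq2qb\log(6r)$, the claims give $\PP(K_k\not\subseteq G[A])\leq2(6r)^{-2qb}$. There are $\binom{q^2}{2qb}\leq(2er)^{2qb}$ choices of $A$, and $2(e/3)^{2qb}<1$. Thus $G$ is good with positive probability, and it remains to prove the claims.

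\begin{proof}[Proof of Claim~\ref{cl:X}]
Fix a group $S$. As $b\geq k^2$, the expected number of copies of $K_k$ in $H[S]$ is
\[
b(b-1)\cdots(b-k+1)\,k^{-k}\rho^{\binom k2}\geq\frac12w^k\rho^{\binom k2}=\frac{w}{8k}.
\]
Condition on a given $k$-set $Q\subseteq S$ being a clique of $H$. To form a clique that meets $Q$ in exactly $j$ points, we choose these points and then one point of $S\setminus Q$ for each missing label. So the expected number of such cliques in $H[S]$ is at most
\[
N_j:=\binom kj w^{k-j}\rho^{\binom k2-\binom j2}.
\]
We have $N_1=1/4$. For $2\leq j\leq k-1$, put $h:=\min\{j,k-j\}$. Using $\rho\leq w^{-2/k}$, $(j-1)(k-j)/k\geq h/4$ and $w\geq(4k^2)^4$, we get
\[
N_j\leq\binom kj w^{-(j-1)(k-j)/k}\leq\bigl(kw^{-1/4}\bigr)^h\leq\frac1{4k}.
\]
Hence, with conditional probability at least $1/2$, $Q$ meets no other $K_k$ of $H[S]$. Counting only such cliques gives $\EE X\geq qd\cdot w/(16k)=M/(16k^2)$.

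Now order each group $S$. For $x\in S$, bundle the label of $x$ on the line of $S$ with the marks of the edges from $x$ to earlier points of $S$. These $M$ bundles are independent and determine $X$. Changing one of them alters only the edges at one vertex of one group, so it changes $X$ by at most $1$. The claim follows from Lemma~\ref{lem:mcd} with $t=M/(32k^2)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:Y}]
We use the argument of Erd\H{o}s and Tetali~\cite{ET}. By Lemma~\ref{lem:fans}, the number $N$ of fans with an edge inside a group is at most $qd\binom b2\cdot3d^k$. Each is fully marked with probability $p:=\rho^{\binom{k+1}2}\leq w^{-(k+1)}$. With $t:=\lceil M/(32k^4)\rceil$, the inequalities $w\geq8k^4d$ and $k\geq2$ give
\[
Np\leq\frac32Mk\Bigl(\frac dw\Bigr)^k\leq\frac{3M}{128k^7}\leq\frac{t}{e^2}.
\]
Edge-disjoint fans are marked independently, so $\PP(Y\geq t)\leq\binom Ntp^t\leq(eNp/t)^t\leq e^{-t}$.
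\end{proof}

With the claims established, Theorem~\ref{thm:small} follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

$\bullet$ {\bf The logarithmic factor.} We have not optimized the exponent $50$ in Theorem~\ref{thm:small} and Corollary~\ref{cor:BBL}. For $k\geq\max\{400,\log r\}$, Theorem~\ref{thm:large} already gives $O(k^2r^2\log^3(kr))$. It would be interesting to reach this bound for smaller $k$ as well, ideally with a single construction.

\medskip\noindent
$\bullet$ {\bf Lower bounds.} The general lower bounds recorded in~\cite{AMSV} are $\Omega(kr^2)$ and $\Omega(k^2r)$. Up to logarithms, they differ from Corollary~\ref{cor:BBL} by a factor of $\min\{k,r\}$. We do not know whether $s_r(K_k)=(kr)^{2-o(1)}$ when $k$ and $r$ grow at comparable rates.

\end{document}
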